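\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\um}{\underline{m}}
\newcommand{\uF}{\underline{F}}
\newcommand{\hm}{\hat m}
\newcommand{\hw}{\hat\omega}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bP}{{\bf P}}
\newcommand{\hR}{\hat{\bf R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Short Proof of the Central Limit Theorem for Mestre's Population Eigenvalue Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao, Couillet, Najim and Debbah proved that Mestre's estimator of the distinct eigenvalues of a population covariance matrix has Gaussian fluctuations when the dimension and the number of complex Gaussian samples grow proportionally. This article gives a short proof of their theorem under the same hypotheses. The estimation error is shown to equal a contour integral of the residual that the sample Stieltjes transform leaves in the Mar\v{c}enko--Pastur equation. A Gaussian integration by parts then yields the normality, the centering and the covariance together. No limit theorem for random matrices is assumed.
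\end{abstract}

\section{Introduction}

In array processing and in wireless sensing, one often has to recover the eigenvalues of an $N\times N$ covariance matrix from a number $M$ of samples that is of the order of $N$. The sample eigenvalues are then inconsistent: each population eigenvalue of large multiplicity spreads into a whole cluster. When the clusters are disjoint, Mestre \cite{MES08} obtained a consistent estimator of each population eigenvalue by integrating around its cluster. Related estimators that do not require disjoint clusters are studied in \cite{YKN12,DEI25}.

The central limit theorem (CLT) for Mestre's estimator is due to Yao, Couillet, Najim and Debbah \cite{YCND}. They take the finite-dimensional limits of the sample Stieltjes transform from the CLT of Bai and Silverstein \cite{BS04}. They then prove tightness of this process and of its derivative, with the help of an $O(N^{-\ell})$ bound, for every $\ell$, on the probability of an outlier, and conclude by continuous mapping. That route can be shortened by linearizing the estimator and quoting the process limit in \cite{BS04} or \cite{NY16}. The work is then done in those long papers, and in the theorems on the absence of outliers \cite{BS98} and on exact separation \cite{BS99}.

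The purpose of this article is to give a proof that uses none of these results. Write the Mar\v{c}enko--Pastur equation as $\zeta_N(w)=z$, and let $\hw(z)$ be the empirical counterpart of its solution. We show that the estimation error is \emph{exactly} a contour integral of the residual $z-\zeta_N(\hw(z))$. This residual is a combination of the quantities produced by Gaussian integration by parts. Hence the error satisfies an approximate Stein identity, in which only first-order limits have to be computed. No linearization, limiting process or tightness argument is needed. With another weight in the integral, the same identity counts the eigenvalues in each cluster and so proves exact separation. Besides textbook analysis, we use only the Gaussian Poincar\'e inequality and the facts that define the limiting law and its clusters (Section \ref{sec:matrix}).

Several ingredients are borrowed. The contour formula for the estimator and the associated change of variable are Mestre's. Integration by parts and the Poincar\'e inequality are standard tools for Gaussian matrices \cite{HKLNP}. Deriving a CLT from an integration by parts is Stein's idea \cite{STE72}; it is used for linear spectral statistics in \cite{LP09,LLW19} and for debiased regression estimators in \cite{BZ}. Appendix \ref{app:contours} follows Silverstein and Choi \cite{SC95}. Appendix \ref{app:loc} follows the method of Haagerup and Thorbj{\o}rnsen \cite{HT05}, with a rational test function in the spirit of \cite{BS98}. What we have not found in earlier work is the use of the exact representation of Lemma \ref{lem:exact} to obtain both the CLT and the eigenvalue count.

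Section \ref{sec:model} presents the model and the estimator. Section \ref{sec:clt} states and proves the CLT, and Section \ref{sec:conclusion} concludes. The construction of the contours and a law of large numbers are proved in the appendices.

\section{The model and the estimator}\label{sec:model}

\subsection{Notations}

Matrices are written in boldface, and $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. We write $\ii=\sqrt{-1}$ and $\mathbb C^+=\{z:\Im z>0\}$, and $\delta_{k\ell}$ is the Kronecker symbol. The Stieltjes transform of a probability measure $\nu$ is $\int(\lambda-z)^{-1}\nu(d\lambda)$. For a function $\Phi$ of a complex matrix $\bY$, we denote by $\nabla\Phi$ the matrix of the derivatives $\partial\Phi/\partial\overline{Y_{ia}}$. A prime denotes the derivative in the scalar argument. Constants $C$ do not depend on $N,M$, and contours run counterclockwise.

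\subsection{Matrix model}\label{sec:matrix}

Let ${\bf X}_N$ be an $N\times M$ matrix with independent $\mathcal{CN}(0,1)$ entries. Let ${\bf R}_N$ be Hermitian with fixed eigenvalues $0<\rho_1<\dots<\rho_L$ of multiplicities $N_1,\dots,N_L$. Put
$$
\bY=M^{-1/2}{\bf R}_N^{1/2}{\bf X}_N,\qquad \hR=\bY\bY^H,\qquad \gamma_r=N_r/M .
$$
Only the eigenvalues of $\hR$ will matter, so by unitary invariance we take ${\bf R}_N=\sum_r\rho_r\bP_r$ diagonal, where $\bP_r$ is a coordinate projection of rank $N_r$.

{\bf Assumption (A1).} $N,M\to\infty$ and $\gamma_r\to c_r\in(0,\infty)$ for $1\le r\le L$.

Define
$$
\zeta(w)=w+\sum_{r=1}^L c_r\frac{\rho_r w}{w-\rho_r},\qquad
\zeta_N(w)=w+\sum_{r=1}^L \gamma_r\frac{\rho_r w}{w-\rho_r}.
$$
The limiting law is defined by the following classical fact \cite{MP67,SB95}, valid for any positive weights $c_r$. \emph{For $z\in\mathbb C^+$, the equation $\zeta(w)=z$ has exactly one solution $\omega(z)\in\mathbb C^+$, and $\um=-1/\omega$ is the Stieltjes transform of a probability measure $\uF$ on $[0,\infty)$.} In terms of $\um$, this is the usual equation $\um=-\big(z-\sum_r c_r\rho_r/(1+\rho_r\um)\big)^{-1}$. We define $\omega_N$, $\um_N$ and $\uF_N$ from $\zeta_N$ in the same way.

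{\bf Assumption (A2)} (separability). Apart from a possible atom at $0$, the support of $\uF$ is a union $\cS$ of $L$ disjoint compact intervals $\cS_1<\dots<\cS_L$, called clusters. Equivalently \cite{SC95,MES08}, for each $1\le k<L$ there is $v_k\in(\rho_k,\rho_{k+1})$ such that
\begin{equation}\label{eq:sep}
\zeta'(v_k)=1-\sum_r\frac{c_r\rho_r^2}{(v_k-\rho_r)^2}>0 .
\end{equation}

Condition \eqref{eq:sep} is the limit of the inequalities by which (A2) is expressed in \cite{YCND}. The limit of $N/M$ may be smaller than, equal to or larger than $1$.

\subsection{Mestre's estimator}

Let $\hat\lambda_1\le\dots\le\hat\lambda_N$ be the eigenvalues of $\hR$. Let $\hat\mu_1\le\dots\le\hat\mu_N$ be defined by
\begin{equation}\label{eq:mu}
\prod_{i=1}^N(z-\hat\mu_i)=\Big(1-\frac1M\sum_{i=1}^N\frac{\hat\lambda_i}{\hat\lambda_i-z}\Big)\prod_{i=1}^N(z-\hat\lambda_i).
\end{equation}
They are real, being the eigenvalues of the symmetric matrix with entries $\hat\lambda_i\delta_{ij}-M^{-1}(\hat\lambda_i\hat\lambda_j)^{1/2}$. Almost surely they are the solutions of $\sum_i\hat\lambda_i/(\hat\lambda_i-\mu)=M$, completed as usual by $N-M$ zeros if $N>M$. The estimator of \cite{MES08} is
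$$
\hat\rho_k=\frac M{N_k}\sum_{i\in\mathcal N_k}(\hat\lambda_i-\hat\mu_i),\qquad
\mathcal N_k=\Big\{i:\ \sum_{r<k}N_r<i\le\sum_{r\le k}N_r\Big\}.
$$

\subsection{Stieltjes transforms and contours}

Let $\bG(z)=(\hR-z)^{-1}$ and
$$
\hm(z)=\frac1M\tr(\bY^H\bY-z)^{-1}=\frac1M\tr\bG(z)-\frac{1-N/M}{z},\qquad \hw=-\frac1{\hm},
$$
$$
\hat g_r(z)=\frac zM\tr\bP_r\bG(z),\qquad d_r=\gamma_r+(1+\rho_r\hm)\,\hat g_r .
$$
Since $\hR\bG={\bf I}+z\bG$, we have
\begin{equation}\label{eq:linear}
1+z\hm=\frac1M\tr\hR\bG=\sum_r(\gamma_r+\hat g_r).
\end{equation}
As $1+\rho_r\hm=(\hw-\rho_r)/\hw$, this gives the \emph{residual identity}
\begin{equation}\label{eq:residual}
\sum_r\frac{\hw^2}{\hw-\rho_r}\,d_r=\sum_r\frac{\gamma_r\hw^2}{\hw-\rho_r}+\hw\sum_r\hat g_r=\zeta_N(\hw)-z .
\end{equation}
The limit of $\hat g_r$ will be $g_r=-c_r\omega/(\omega-\rho_r)$. The equation $\zeta(\omega)=z$ says that $1+z\um=\sum_r(c_r+g_r)$.

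The function $\omega$ is meromorphic on $\mathbb C\setminus\cS$, and $\zeta(\omega(z))=z$ there by continuation. It follows that on this set $\omega$ is holomorphic and injective, omits the values $\rho_r$, and can vanish only at $0$. Subtracting the equations at two points $z,u\notin\cS$ gives
\begin{equation}\label{eq:K}
K(z,u):=1-\sum_r\frac{c_r\rho_r^2}{(\omega(z)-\rho_r)(\omega(u)-\rho_r)}=\frac{z-u}{\omega(z)-\omega(u)} .
\end{equation}
Thus $K$ has no zero, and the kernel
\begin{equation}\label{eq:kappa}
\kappa(z,u):=-\partial_u\frac{\partial_zK}{K}
=\frac{\omega'(z)\omega'(u)}{(\omega(z)-\omega(u))^2}-\frac1{(z-u)^2}
=\frac{\um'(z)\um'(u)}{(\um(z)-\um(u))^2}-\frac1{(z-u)^2}
\end{equation}
is holomorphic on $(\mathbb C\setminus\cS)^2$, including the diagonal.

The following deterministic lemma is proved in Appendix \ref{app:contours}.

\begin{lemma}\label{lem:contours}
There are $\delta>0$ and $x_0<0<x_1<\dots<x_L$ such that:
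\begin{enumerate}
\item[(a)] for large $N$, the origin and the supports of $\uF$ and $\uF_N$ are at distance at least $6\delta$ from every $x_k$;
\item[(b)] $\omega(x_0)<0<\rho_1<\omega(x_1)<\rho_2<\dots<\rho_L<\omega(x_L)$;
\item[(c)] $\cS_k\subset(x_{k-1},x_k)$ for $1\le k\le L$.
\end{enumerate}
\end{lemma}

Let $\cC_k$ be the circle with diameter $[x_{k-1},x_k]$. Put $\cC=\bigcup_k\cC_k$ and $U=\{z:\dist(z,\cC)\le\delta\}$. The distance from a real number to $\cC$ equals its distance to $\{x_0,\dots,x_L\}$. Hence $U$ avoids $\cS\cup\{0\}$, and on $U$ the function $\omega$ is bounded and bounded away from $0,\rho_1,\dots,\rho_L$.

Suppose that $h$ is continuous on $\cC$, commutes with conjugation, sends $\cC\cap\mathbb C^+$ into $\mathbb C^+$, and satisfies (b) in place of $\omega$. The curve $h(\cC_k)$ then meets the real line only at $h(x_{k-1})$ and $h(x_k)$, so its winding numbers are
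\begin{equation}\label{eq:winding}
\mathrm{ind}\big(h(\cC_k),\rho_r\big)=\delta_{kr},\qquad \mathrm{ind}\big(h(\cC_k),0\big)=\delta_{k1}.
\end{equation}

\section{Fluctuations of the estimator}\label{sec:clt}

\subsection{The Central Limit Theorem}

\begin{theorem}[{\cite[Theorem 3]{YCND}}]\label{th:clt}
Under (A1) and (A2), the vector $\big(M(\hat\rho_k-\rho_k)\big)_{1\le k\le L}$ converges in distribution to a centered real Gaussian vector whose covariance matrix $\boldsymbol\Theta$ has entries
\begin{equation}\label{eq:theta}
\Theta_{k\ell}=-\frac1{4\pi^2c_kc_\ell}\oint_{\cC_k}\oint_{\cC_\ell}
\left[\frac{\um'(z)\um'(u)}{(\um(z)-\um(u))^2}-\frac1{(z-u)^2}\right]\frac{du\,dz}{\um(z)\um(u)} .
\end{equation}
\end{theorem}

The integrand equals $\omega(z)\omega(u)\kappa(z,u)$ and is holomorphic on $(\mathbb C\setminus\cS)^2$. Therefore $\cC_k$ may be replaced by any simple contour that encloses $\cS_k$ and no other cluster, and all orientations may be reversed, as in \cite{YCND}. The matrix $\boldsymbol\Theta$ is real and symmetric, since the integrand commutes with conjugation and is symmetric in $z,u$.

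\subsection{Proof of Theorem \ref{th:clt}}

The proof has four steps:
\begin{enumerate}
\item[(i)] restrict to matrices $\bY$ for which $\hw$ is close to $\omega$ near the contours;
\item[(ii)] express the estimation error and the eigenvalue counts exactly through the residual \eqref{eq:residual};
\item[(iii)] integrate by parts to get a Stein identity;
\item[(iv)] apply this identity to a sign function and to an exponential.
\end{enumerate}

The basic tool is the following formula. Introduce the first-order differential operator
$$
\cD_r^z\Phi=\frac{\rho_r}M\,\tr\big(\bP_r(\nabla\Phi)\bY^H\bG(z)\big).
$$

\begin{lemma}\label{lem:ibp}
Let $z\neq0$. Let $\Phi$ be a Lipschitz function of $\bY$ with a compact support on which $z$ is never an eigenvalue of $\hR$. Then
\begin{equation}\label{eq:ibp}
M\,\E[\Phi\,d_r(z)]=\E[\cD_r^z\Phi].
\end{equation}
The same holds for $\Phi=1$ if $z\notin\mathbb R$.
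\end{lemma}

\begin{IEEEproof}
For a row index $i$ in the $r$-th block, Gaussian integration by parts reads $\E[Y_{ia}f]=\frac{\rho_r}M\E[\partial f/\partial\overline{Y_{ia}}]$. Take $f=(\bY^H\bG)_{ai}\Phi$ and sum over these $i$ and over all $a$. The left side becomes $\E[\Phi\,\tr\bP_r\hR\bG]=M\E[\Phi(\gamma_r+\hat g_r)]$. On the right, the derivatives of $\Phi$ give $\E[\cD_r^z\Phi]$. Moreover, by \eqref{eq:linear},
$$
\sum_a\frac{\partial(\bY^H\bG)_{ai}}{\partial\overline{Y_{ia}}}=G_{ii}\,\big(M-\tr\bY^H\bG\bY\big)=-Mz\hm\,G_{ii},
$$
so the remaining terms give $-M\rho_r\E[\Phi\,\hm\hat g_r]$.
\end{IEEEproof}

\medskip
\emph{Step (i): localization.} We need the following law of large numbers, with no rate. Appendix \ref{app:loc} derives it from the case $\Phi=1$ of Lemma \ref{lem:ibp}.

\begin{proposition}\label{prop:loc}
With probability tending to one, the eigenvalues of $\hR$ are at distance at least $3\delta$ from $x_0,\dots,x_L$. Moreover, $\sup_U|\hat g_r-g_r|\to0$ in probability for each $r$.
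\end{proposition}

Let $\mathcal G_N$ be the compact set of those $\bY$ for which the eigenvalue condition of Proposition \ref{prop:loc} holds, $\max_r\sup_U|\hat g_r-g_r|\le\varepsilon_N$, and $\|\bY\|_F\le M$. Since $\E\|\bY\|_F^2=O(M)$, we have $\mathbb P(\mathcal G_N)\to1$ if $\varepsilon_N\to0$ slowly enough. With distances taken in the Frobenius norm, set
$$
\chi=\big(1-M^{1/4}\dist(\bY,\mathcal G_N)\big)_+,\qquad
\mathcal O_N=\{\bY:\dist(\bY,\mathcal G_N)<2M^{-1/4}\}.
$$
The cutoff $\chi$ equals $1$ on $\mathcal G_N$, is $M^{1/4}$-Lipschitz, and has compact support in the open set $\mathcal O_N$. \emph{For the rest of this section, $N$ is large, $\bY\in\mathcal O_N$, and all bounds and limits are uniform in $\bY$.} Products with $\chi$ are extended by zero outside $\mathcal O_N$.

Choose $\bY_0\in\mathcal G_N$ within $2M^{-1/4}$ of $\bY$, and let $\bG_0$ be the corresponding resolvent. Singular values are $1$-Lipschitz, so the $\hat\lambda_i$ are at distance at least $2\delta$ from $\cC$. Consequently, for $z\in U$,
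\begin{equation}\label{eq:bounds}
\|\bG(z)\|\le C,\qquad \|\bG(z)\bY\|=\|\bY^H\bG(z)\|=\max_i\frac{\hat\lambda_i^{1/2}}{|\hat\lambda_i-z|}\le C .
\end{equation}
The identity $\bG-\bG_0=\bG(\bY_0-\bY)\bY_0^H\bG_0+\bG\bY(\bY_0-\bY)^H\bG_0$ now gives $\|\bG-\bG_0\|\le CM^{-1/4}$. Together with \eqref{eq:linear}, this shows that
\begin{equation}\label{eq:unif}
\hat g_r\to g_r,\qquad \hm\to\um,\qquad \hw\to\omega\qquad\text{uniformly on }U.
\end{equation}
By Cauchy's estimates, the derivatives converge uniformly on $\cC$. Also, $\hw$ maps $\mathbb C^+$ into itself and satisfies Lemma \ref{lem:contours}(b), so \eqref{eq:winding} holds for $h=\hw$.

\medskip
\emph{Step (ii): exact representation.} Let $n_k$ be the number of eigenvalues of $\hR$ inside $\cC_k$. For $j\in\{0,1\}$, define
$$
T_k^{(j)}=\frac M{2\pi\ii}\oint_{\cC_k}\big(z-\zeta_N(\hw)\big)\,\hw^{j-2}\,\hw'\,dz .
$$

\begin{lemma}\label{lem:exact}
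We have $T_k^{(0)}=n_k-N_k$ and
\begin{equation}\label{eq:T1}
T_k^{(1)}=\frac M{2\pi\ii}\oint_{\cC_k}z\,\frac{\hw'}{\hw}\,dz-N_k\rho_k\in\mathbb R .
\end{equation}
If $n_\ell=N_\ell$ for all $\ell$, then $T_k^{(1)}=N_k(\hat\rho_k-\rho_k)$.
\end{lemma}

\begin{IEEEproof}
We have the partial fraction expansions
$$
\frac{\zeta_N(w)}{w^2}=\frac{1-N/M}w+\sum_r\frac{\gamma_r}{w-\rho_r},\qquad
\frac{\zeta_N(w)}{w}=1+\sum_r\frac{\gamma_r\rho_r}{w-\rho_r}.
$$
By \eqref{eq:winding}, $\frac M{2\pi\ii}\oint_{\cC_k}\zeta_N(\hw)\hw^{j-2}\hw'\,dz$ therefore equals $(M-N)\delta_{k1}+N_k$ for $j=0$, and $N_k\rho_k$ for $j=1$. The second value gives the formula \eqref{eq:T1}. The first gives $T_k^{(0)}=n_k-N_k$, because $\hw'/\hw^2=\hm'$ and
$$
\frac M{2\pi\ii}\oint_{\cC_k}z\hm'\,dz=-\frac M{2\pi\ii}\oint_{\cC_k}\hm\,dz=n_k+(M-N)\delta_{k1}.
$$

Next, \eqref{eq:mu} and \eqref{eq:linear} give $\hw(z)=z\prod_i(z-\hat\lambda_i)/(z-\hat\mu_i)$. Hence $\frac1{2\pi\ii}\oint_{\cC_k}z\hw'/\hw\,dz$ is the sum of the $\hat\lambda_i$ inside $\cC_k$ minus the sum of the $\hat\mu_i$ inside $\cC_k$. In particular it is real. Both $\cC_k$ and $\hw(\cC_k)$ wind $\delta_{k1}$ times around $0$, so by the argument principle $\cC_k$ encloses exactly $n_k$ of the $\hat\mu_i$. If $n_\ell=N_\ell$ for all $\ell$, the $L$ circles enclose all the $\hat\lambda_i$ and all the $\hat\mu_i$. Those inside $\cC_k$ are then the ones indexed by $\mathcal N_k$.
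\end{IEEEproof}

\medskip
\emph{Step (iii): a Stein identity.} By \eqref{eq:residual},
\begin{equation}\label{eq:Td}
T_k^{(j)}=-\frac1{2\pi\ii}\sum_r\oint_{\cC_k}a_r^{(j)}\,Md_r\,dz,\qquad a_r^{(j)}=\frac{\hw^j\,\hw'}{\hw-\rho_r}.
\end{equation}
In view of \eqref{eq:ibp}, we replace $Md_r$ by $\cD_r^z$ and define the first-order operator
$$
\mathcal L_k^{(j)}\Psi=-\frac1{2\pi\ii}\sum_r\oint_{\cC_k}a_r^{(j)}(z)\,\cD_r^z\Psi\,dz .
$$

\begin{lemma}\label{lem:stein}
Uniformly over smooth functions $\Psi$ on $\mathcal O_N$ with $|\Psi|\le1$,
\begin{equation}\label{eq:stein}
\E\big[\chi\,\Psi\,T_k^{(j)}\big]=\E\big[\chi\,\mathcal L_k^{(j)}\Psi\big]+O(M^{-1/4}).
\end{equation}
Moreover, $\mathcal L_k^{(1)}T_\ell^{(1)}\to c_kc_\ell\Theta_{k\ell}$ uniformly on $\mathcal O_N$.
\end{lemma}

\begin{IEEEproof}
Multiply \eqref{eq:Td} by $\chi\Psi$, take expectations, and apply \eqref{eq:ibp} with $\Phi=\chi\Psi a_r^{(j)}(z)$. The term in which $\cD_r^z$ acts on $\Psi$ is the main term of \eqref{eq:stein}. To bound the other two, note that \eqref{eq:bounds} gives
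$$
|\cD_r^z\Phi|\le\frac{\rho_r}M\|\nabla\Phi\|_F\,\|\bY^H\bG\|_F\le CM^{-1/2}\|\nabla\Phi\|_F .
$$
Thus $\cD_r^z\chi=O(M^{-1/4})$. By \eqref{eq:unif}, $a_r^{(j)}$ is a rational function of $(\hm,\hm')$ evaluated in a fixed compact set that avoids its poles. The matrices $\nabla\hm=-M^{-1}\bG^2\bY$ and $\nabla\hm'=-2M^{-1}\bG^3\bY$ have Frobenius norm $O(M^{-1/2})$. Hence $a_r^{(j)}=O(1)$ and $\cD_r^za_r^{(j)}=O(M^{-1})$, which proves \eqref{eq:stein}.

For the second claim, the identity $\hR\bG(u)\bG(z)=(u\bG(u)-z\bG(z))/(u-z)$ gives
$$
M\cD_r^z\hm(u)=-\frac{\rho_r}M\tr\bP_r\hR\bG(u)^2\bG(z)=-\rho_r\,\partial_u\frac{\hat g_r(u)-\hat g_r(z)}{u-z}.
$$
Apply $\cD_r^z$ to \eqref{eq:T1}. Since $\cD_r^z(\hw'/\hw)(u)=\partial_u\big(\hw(u)\,\cD_r^z\hm(u)\big)$, an integration by parts in $u$ yields
\begin{equation}\label{eq:DT}
\cD_r^zT_\ell^{(1)}=\frac{\rho_r}{2\pi\ii}\oint_{\cC_\ell}\hw(u)\,\partial_u\frac{\hat g_r(u)-\hat g_r(z)}{u-z}\,du .
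\end{equation}
By \eqref{eq:unif} and Cauchy's estimates, removing the hats in \eqref{eq:DT} and in $a_r^{(1)}(z)$ costs $o(1)$, uniformly in $z\in\cC$. By \eqref{eq:K},
$$
\rho_r\frac{g_r(u)-g_r(z)}{u-z}=\frac{c_r\rho_r^2}{(\omega(z)-\rho_r)(\omega(u)-\rho_r)\,K(z,u)} .
$$
Multiplying this by $\omega'(z)/(\omega(z)-\rho_r)$ and summing over $r$ gives $\partial_zK/K$. Therefore
$$
\mathcal L_k^{(1)}T_\ell^{(1)}\ \longrightarrow\ -\frac1{(2\pi\ii)^2}\oint_{\cC_k}\oint_{\cC_\ell}\omega(z)\omega(u)\,\partial_u\frac{\partial_zK}{K}\,du\,dz ,
$$
which equals $c_kc_\ell\Theta_{k\ell}$ by \eqref{eq:kappa}.
\end{IEEEproof}

\medskip
\emph{Step (iv): two test functions.} First take $j=0$ and $\Psi=\mathrm{sign}(n_k-N_k)$. No eigenvalue meets $\cC$ while $\bY$ stays in $\mathcal O_N$, so $\Psi$ is locally constant and $\mathcal L_k^{(0)}\Psi=0$. By \eqref{eq:stein} and Lemma \ref{lem:exact},
$$
\E\big[\chi\,|n_k-N_k|\big]=O(M^{-1/4}).
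$$
Since $n_k-N_k$ is an integer and $\mathbb P(\chi=1)\to1$, Lemma \ref{lem:exact} shows that, with probability tending to one,
\begin{equation}\label{eq:identify}
\chi=1\qquad\text{and}\qquad M(\hat\rho_k-\rho_k)=T_k^{(1)}/\gamma_k\quad\text{for all }k.
\end{equation}

Now fix ${\bf t}\in\mathbb R^L$ and put
$$
W=\sum_kt_kT_k^{(1)}/\gamma_k,\qquad q={\bf t}^T\boldsymbol\Theta{\bf t},\qquad \varphi_N(\tau)=\E[\chi e^{\ii\tau W}].
$$
For each $N$, $W$ is real and bounded on the support of $\chi$, so we may differentiate under the expectation. Lemma \ref{lem:stein} with $j=1$ and $\Psi=e^{\ii\tau W}$ gives, uniformly in $\tau\in[0,1]$,
$$
\varphi_N'(\tau)=-\tau\sum_{k,\ell}\frac{t_kt_\ell}{\gamma_k\gamma_\ell}\,\E\big[\chi e^{\ii\tau W}\mathcal L_k^{(1)}T_\ell^{(1)}\big]+o(1)=-\tau q\,\varphi_N(\tau)+o(1).
$$
Hence $e^{q\tau^2/2}\varphi_N(\tau)$ has derivative $o(1)$. As $\varphi_N(0)\to1$, we obtain $\varphi_N(1)\to e^{-q/2}$. By \eqref{eq:identify}, the characteristic function of $(M(\hat\rho_k-\rho_k))_k$ at ${\bf t}$ has the same limit. L\'evy's continuity theorem completes the proof of Theorem \ref{th:clt}. \hfill$\blacksquare$

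\section{Conclusion}\label{sec:conclusion}

We have reproved the CLT of \cite{YCND} from two identities: the algebraic identity \eqref{eq:residual} and the integration by parts formula \eqref{eq:ibp}. The estimation error is itself an integral of the Mar\v{c}enko--Pastur residual, so the fluctuations of the Stieltjes transform never have to be described. The limit is centered because \eqref{eq:ibp} has no correction term for complex Gaussian data.

\appendices

\section{Proof of Lemma \ref{lem:contours}}\label{app:contours}

Take $v_1,\dots,v_{L-1}$ from \eqref{eq:sep}. Choose $v_0<0$ and $v_L>\rho_L$ so large in modulus that $\zeta'(v_0)>0$, $\zeta'(v_L)>0$ and $\zeta(v_0)<0$. Set $x_k=\zeta(v_k)$. By the Cauchy--Schwarz inequality,
$$
\frac{x_k-x_{k-1}}{v_k-v_{k-1}}=1-\sum_r\frac{c_r\rho_r^2}{(v_k-\rho_r)(v_{k-1}-\rho_r)}>0,
$$
so the $x_k$ increase. Each number $y_r=\rho_r/(\rho_r-v_1)$ is negative or larger than $1$. Hence $x_1/v_1=1-\sum_rc_ry_r>1-\sum_rc_ry_r^2>0$, and $x_1>0$.

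Let $I$ be a compact interval centered at $v_k$ that avoids $0,\rho_1,\dots,\rho_L$ and on which $\zeta'>0$. For large $N$ we also have $\zeta_N'>0$ on $I$. At each point of $I$, the function $\zeta_N$ has a holomorphic local inverse that is real and increasing on the real axis. This inverse sends nearby points of $\mathbb C^+$ into $\mathbb C^+$, so by uniqueness it coincides there with $\omega_N$. Thus $\um_N$ extends holomorphically, with real values, across $\zeta_N(I)$. By the Stieltjes inversion formula, $\uF_N$ gives no mass to $\zeta_N(I)$. The same argument for $\zeta$ shows that $\uF(\zeta(I))=0$ and that $\omega(x_k)=v_k$, which is (b). The endpoints of $\zeta_N(I)$ converge to those of $\zeta(I)$, and $x_k\ne0$ is interior to $\zeta(I)$. So (a) holds for small $\delta$.

By \eqref{eq:winding}, $\omega(\cC_k)$ winds around $\rho_k$. Since $\omega$ omits the value $\rho_k$, it cannot be holomorphic everywhere inside $\cC_k$. Hence each of the $L$ intervals $(x_{k-1},x_k)$ meets $\cS$, and by (a) it contains a whole cluster. There are $L$ clusters, so (c) follows. \hfill$\blacksquare$

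\section{Proof of Proposition \ref{prop:loc}}\label{app:loc}

\emph{The mean Stieltjes transform.} Let $z$ range over a bounded subset of $\mathbb C^+$, and put $\eta=\Im z$. The Gaussian Poincar\'e inequality (see \cite{HKLNP}) states that
$$
\mathrm{Var}\,\Phi\le\frac{\rho_L}M\,\E\big(\|\nabla\Phi\|_F^2+\|\nabla\overline\Phi\|_F^2\big)
$$
for smooth $\Phi$ that is polynomially bounded together with its derivatives. We have $\nabla\hat g_r=-\frac zM\bG\bP_r\bG\bY$, $\nabla\hm=-\frac1M\bG^2\bY$, $\|\bG\|\le1/\eta$ and $\E\|\bY\|_F^2\le CM$. Conjugating $\hat g_r$ or $\hm$ replaces $z$ by $\overline z$. Hence
\begin{equation}\label{eq:var}
\mathrm{Var}\,\hat g_r(z)+\mathrm{Var}\,\hm(z)\le CM^{-2}\eta^{-4}.
\end{equation}

Put $\tilde m=\E\hm$, $\tilde g_r=\E\hat g_r$, $\tilde\omega=-1/\tilde m$ and $\tilde d_r=\gamma_r+(1+\rho_r\tilde m)\tilde g_r$. Lemma \ref{lem:ibp} gives $\E d_r=0$, so by \eqref{eq:var}
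$$
|\tilde d_r|=\rho_r\big|\E[\hm\hat g_r]-\tilde m\tilde g_r\big|\le CM^{-2}\eta^{-4}.
$$
The function $\tilde m$ is the Stieltjes transform of the mean spectral distribution $\nu$ of $\bY^H\bY$, whose first moment is $\sum_r\gamma_r\rho_r\le C$. By Jensen's inequality, $\Im\tilde m=\eta\int|\lambda-z|^{-2}d\nu$ is at least $\eta|\tilde m|^2$, and also at least $\eta/C$. Thus $\Im\tilde\omega\ge\eta$ and $|\tilde\omega|\le C/\eta$. Relation \eqref{eq:linear} is linear, so it and its consequence \eqref{eq:residual} hold for the quantities with tildes. It follows that
\begin{equation}\label{eq:approx}
|\zeta_N(\tilde\omega)-z|\le CM^{-2}\eta^{-7}.
\end{equation}
If $\eta\ge M^{-1/5}$ and $M$ is large, the point $z_*=\zeta_N(\tilde\omega)$ satisfies $\Im z_*\ge\eta/2$. By uniqueness, $\tilde m(z)=\um_N(z_*)$. Therefore
\begin{equation}\label{eq:bias}
|\tilde m(z)-\um_N(z)|\le\frac{|z_*-z|}{\Im z_*\,\Im z}\le CM^{-2}\eta^{-9}.
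\end{equation}
By conjugation, this also holds in the lower half-plane, with $\eta=|\Im z|$.

\emph{No eigenvalue near $x_k$.} Let $p=\lceil\log_2M\rceil$, and consider
$$
f(\lambda)=\frac1{1+\big(\frac{\lambda-x_k}{3\delta}\big)^{2p}}
=-\frac{3\delta}{2p}\sum_{\xi^{2p}=-1}\frac{\xi}{\lambda-(x_k+3\delta\xi)} .
$$
This function is positive on $\mathbb R$ and at least $1/2$ on $[x_k-3\delta,x_k+3\delta]$. By Lemma \ref{lem:contours}(a), it is at most $4^{-p}\le M^{-2}$ on the support of $\uF_N$. Its poles are at distance at least $3\delta\sin(\pi/2p)\ge3\delta/p$ from the real axis. Applying \eqref{eq:bias} at each pole gives
$$
\E\,\tr f(\bY^H\bY)=M\int f\,d\nu\le M\int f\,d\uF_N+\frac{Cp^9}M\le\frac{1+Cp^9}M\longrightarrow0 .
$$
The matrices $\hR$ and $\bY^H\bY$ have the same nonzero eigenvalues, and $|x_k|\ge6\delta$. Markov's inequality thus proves the first assertion.

\emph{Uniform convergence.} Fix $z\in\mathbb C^+$. The sequence $\tilde\omega(z)$ stays in a compact subset of $\mathbb C^+$, and by \eqref{eq:approx} each of its limit points solves $\zeta(w)=z$. Hence $\tilde\omega(z)\to\omega(z)$, and
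$$
\tilde g_r=(\tilde d_r-\gamma_r)\frac{\tilde\omega}{\tilde\omega-\rho_r}\longrightarrow g_r .
$$
By \eqref{eq:var} and conjugation, $\hat g_r(z)\to g_r(z)$ in probability at every nonreal $z$. On the event of the first assertion, $\|\bG\|\le1/(2\delta)$ on $U$. By the resolvent identity, $\hat g_r$ is then Lipschitz on $U$ with a constant independent of $N$. Since $g_r$ is continuous on the compact set $U$, convergence on finite nets of nonreal points gives $\sup_U|\hat g_r-g_r|\to0$ in probability. \hfill$\blacksquare$

\end{document}
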